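# Estimating the Independence Number of Geometric Graphs in Explicit Vertex Streams

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the problem of estimating the independence number $\alpha(G)$ of a geometric intersection graph in one pass over an *explicit vertex stream*. Vertices arrive one at a time with the list of their earlier neighbours, and the geometry is never revealed. The greedy algorithm gives a constant factor with $O(\alpha(G))$ words of space. In polylogarithmic space, the best factor known was $O(\log^2 n/\log\log n)$, even for unit interval graphs, and it was open whether a constant factor is possible in space $o(\alpha(G))$ [Cormode et al., ICALP'19].

We show that it is, and that the space needed depends sharply on the dimension. For unit interval graphs, we give a $(9+\epsilon)$-approximation in polylogarithmic space. For unit disk graphs and unit square graphs, a constant factor is possible in space $n^{\delta}$ for every $\delta>0$, but no constant factor is possible in space $n^{o(1)}$. In polylogarithmic space, the best factor for these two classes lies between $\Omega(\log\log n)$ and $O((\log n/\log\log n)^2)$.

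Our algorithm samples vertices and explores only what arrives after them. Our lower bound shows that, when adjacency lists contain enough noise, an algorithm with $S$ bits of memory can follow the adjacencies of only about $S$ past vertices.

## 1 Introduction

In an explicit vertex stream, the vertices of an $n$-vertex graph $G$ arrive in adversarial order, each with its edges to the vertices that came before it. We study the problem of estimating $\alpha(G)$, the size of a largest independent set, in a single pass. We are promised that $G$ is the intersection graph of unit intervals, unit disks or unit squares, but we do not see the objects.

When the objects are given, a constant factor is easy: it suffices to count the occupied cells of a grid with a distinct-elements sketch. Polylogarithmic space even allows factor $3/2+\epsilon$ for unit intervals [5] and $3+\epsilon$ for unit squares [10].

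Much less is known without the objects. A greedy maximal independent set is a constant-factor approximation on these classes, but storing it takes $\alpha(G)$ words. Cormode, Dark and Konrad [9] gave an algorithm with $O(\log^3 n)$ bits of space that is based on the Caro–Wei bound. Combined with results of Halldórsson and Konrad [14], it achieves factor $O(\log^2 n/\log\log n)$ on unit interval graphs. In [10], they proved that a factor below $5/3$ on this class requires space $\Omega(n)$. They left open whether geometric intersection graphs admit a constant factor in space $o(\alpha(G))$.

### 1.1 Our Results

Our first result answers this question for unit interval graphs.

**Theorem 1.** *For every $\epsilon\in(0,1)$, there is a randomized one-pass algorithm for explicit vertex streams that $(9+\epsilon)$-approximates $\alpha(G)$ on unit interval graphs with high probability, using $(\epsilon^{-1}\log n)^{O(1)}$ bits of space.*

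In the plane, the same algorithm gives a trade-off.

**Theorem 2.** *For every $3\le K\le n$, there is a randomized one-pass algorithm for explicit vertex streams that $O((\log n/\log K)^2)$-approximates $\alpha(G)$ on unit disk graphs and unit square graphs with high probability, using $(K\log n)^{O(1)}$ bits of space.*

Thus space $n^\delta$ suffices for factor $O(1/\delta^2)$, and polylogarithmic space suffices for factor $O((\log n/\log\log n)^2)$. We then show that polynomial space is necessary for a constant factor.

**Theorem 3.** *There is a constant $C$ such that the following holds for every $c\ge1$ and all integers $m\ge(2c)^C$ and $n\ge m^{2^{Cc}}$. Any randomized one-pass algorithm for explicit vertex streams that $c$-approximates $\alpha(G)$ with probability at least $2/3$ on $n$-vertex unit disk graphs uses*
$$\Omega\big(c^{-1}\sqrt{m/\log m}\big)$$
*bits of space, even if $\alpha(G)=O(c^2m)$. The same holds for unit square graphs.*

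For constant $c$, this bound is $n^{\Omega(1)}$. Taking $m=\lfloor 2^{\sqrt{\log n}}\rfloor$ shows that polylogarithmic space forces $c=\Omega(\log\log n)$. Hence, in the plane, hiding the coordinates raises the space needed for a constant factor from polylogarithmic to polynomial.

### 1.2 Techniques

**The Algorithm.** An algorithm sees every later neighbour of a vertex that it stores, but it knows almost nothing about the earlier ones. We therefore look for a set of representatives in which membership is decided by a vertex's own arrival and by its future.

We combine two kinds of representatives. *Seeds* are sampled with probability inversely proportional to the number of earlier neighbours. They can miss a region only if this number grows geometrically across it, a phenomenon also analysed in [14]. *Sinks* are vertices for which no later neighbour has roughly the same number of earlier neighbours. They can miss a region only if a chain of such neighbours leads far away from it. Our main observation is that, on the line, geometric growth traps these chains. Every vertex is thus close to a seed or a sink.

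Representatives can still overlap polylogarithmically often. We thin them to an independent set using the two-sweep construction of a semi-kernel [8, 4]. With random priorities, as in [17], this construction only looks a polylogarithmic number of steps into the future. We then estimate the size of the resulting set by sampling vertices and evicting them when they become irrelevant, a technique also used in [9, 11].

**The Lower Bound.** Our instances consist of $r=\Theta(c)$ rows, each containing many tracks. In the *short* case, every track is a clique. In the *long* case, half of the tracks drift and contain $\Omega(r)$ independent vertices each. To notice a drift, an algorithm has to remember a vertex from the beginning of a track.

We make this hard in two ways. First, every adjacency list contains many vertices from the previous row, which act as noise. We prove that an algorithm is then sensitive to the adjacencies of only a few past vertices. The proof uses a density-restoring partition as in lifting theorems [13], together with Janson's inequality [15] for spread families. Spread families were used in a related way in [1, 16].

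Second, new tracks begin at random times and take over the role of an old track. With $m$ live tracks and $S$ bits, an algorithm notices the old track ending with probability about $S/m$. It must then still find the new track, which costs another factor of about $S/m$. Over $m$ replacements, it succeeds with probability about $S^2/m$.

### 1.3 Further Related Work

Streams of geometric objects have been studied for intervals [12, 5], for segments and unit-height rectangles [3], and in the presence of deletions [2, 6]. These algorithms all use coordinates. For abstract graphs, Chen et al. [7] estimate independent sets in sparse graphs, whereas our graphs can be arbitrarily dense.

### 1.4 Outline

Section 2 contains definitions and probabilistic tools. We prove Theorems 1 and 2 in Section 3 and Theorem 3 in Section 4. Section 5 concludes.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$, and $\log$ is to base $2$.

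### 2.1 Graphs and Streams

The vertex set is $[n]$, and $n$ is known. The graph and the arrival order are fixed before the algorithm tosses its coins. A *$c$-approximation* is a number in $[\alpha(G)/c,\alpha(G)]$. Let $N^-[v]$ consist of $v$ and its earlier neighbours, and let $d(v)=|N^-[v]|$. A path is *forward* if its vertices are listed in order of arrival.

Each vertex has a hidden position, and two vertices are adjacent if and only if their positions are at distance at most $1$. Positions lie on the line for unit interval graphs, in the Euclidean plane for unit disk graphs, and in the $\ell_\infty$ plane for unit square graphs.

For the analysis, we partition the space into grid *cells* of side $1/2$. Each cell induces a clique. The vertices within graph distance $h\ge1$ of a given vertex occupy $O(h^2)$ cells. Since a maximal independent set is dominating, $O(\alpha(G))$ cells are occupied in total.

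### 2.2 Probabilistic Tools

A *$p$-random* set contains each element of $[n]$ independently with probability $p$. The *distance* $\mathrm{TV}$ between distributions is the total variation distance.

For a sum $X$ of independent indicators, we use two Chernoff bounds:

- $\Pr[X\ge a]\le2^{-a}$ for $a\ge6\,\mathbb E X$.
- $\Pr[|X-\mathbb EX|>\epsilon\,\mathbb EX]\le2e^{-\epsilon^2\mathbb EX/3}$ for $\epsilon\in(0,1)$.

We also need Janson's inequality [15] with weights, and include its standard proof.

**Lemma 1.** *Let $Y$ be $\pi$-random, and let $\rho=\sum_{x\subseteq[n]}c_x\mathbf 1[x\subseteq Y]$ with all $c_x\ge0$. Let $\Delta=\sum c_xc_{x'}\pi^{|x\cup x'|}$, summed over ordered pairs with $x\cap x'\ne\emptyset$. Then $\Pr[\rho\le\mathbb E\rho-a]\le e^{-a^2/(2\Delta)}$ for every $a>0$.*

*Proof.* Let $\psi(s)=\mathbb Ee^{-s\rho}$ for $s\ge0$, and let $\rho_x$ be the sum of the terms whose set meets $x$. The variable $\rho-\rho_x$ is independent of the event $x\subseteq Y$. Harris' inequality therefore gives
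$$\mathbb E[e^{-s\rho}\mid x\subseteq Y]\ge\big(1-s\,\mathbb E[\rho_x\mid x\subseteq Y]\big)\psi(s).$$
Multiplying by $c_x\pi^{|x|}$ and summing yields $-\psi'(s)/\psi(s)\ge\mathbb E\rho-s\Delta$. Hence $\ln\psi(s)\le-s\,\mathbb E\rho+s^2\Delta/2$. Now apply Markov's inequality with $s=a/\Delta$. ∎

## 3 The Algorithm

Fix $K\ge3$. When a vertex $v$ arrives, it receives:

- the *type* $\lfloor\log d(v)\rfloor$;
- the status of a *seed*, with probability $\min\{1,3K\ln n/d(v)\}$;
- a uniformly random *priority* from $[n^4]$.

A vertex is a *sink* until a later neighbour of the same type arrives. It is *active* while it is a seed or a sink. Every vertex is thus active on arrival, and a vertex that becomes inactive stays inactive. Let $L$ be the set of vertices that are active at the end of the stream.

We define sets $B\subseteq A\subseteq L$ by two *sweeps*, each from the last arrival to the first:

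1. A vertex of $L$ joins $A$ if it has no later neighbour of smaller priority in $A$.
2. A vertex of $A$ joins $B$ if it has no later neighbour in $B$.

The algorithm estimates $|B|$. Its parameters $\ell$ and $Q$ are fixed below.

> **Algorithm 1**
>
> **Initialisation:** Create an empty instance for each $i\in\{0,\dots,\lceil\log n\rceil\}$. An instance stores a set of vertices, their attributes, and the edges between them.
>
> **During the Stream:** When $v$ arrives, instance $i$ does the following.
> 1. Read the list of $v$, computing $d(v)$ and noting the stored neighbours of $v$.
> 2. Delete the stored neighbours of $v$ that have the type of $v$ and are not seeds.
> 3. Store $v$, and *mark* it independently with probability $2^{-i}$.
> 4. Delete every stored vertex that cannot be reached from a stored marked vertex by a stored forward path with at most $2\ell$ edges.
> 5. Abort if more than $Q$ vertices are stored.
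>
> **Output:** Take the smallest $i$ whose instance has not aborted, and run the two sweeps on its stored graph. Return $2^i/(1+\epsilon)$ times the number of marked vertices that survive both sweeps.

Types, seeds and priorities are shared by all instances.

### 3.1 The Active Vertices

Call a vertex $z$ *settled* if $\sum_{u\in N^-[z]}1/d(u)\ge1/K$. The sum has $d(z)$ terms, so
$$\text{an unsettled vertex } z \text{ has an earlier neighbour } z' \text{ with } d(z')>K\,d(z).\tag{1}$$

**Lemma 2.** *There are $\Lambda=O(K\log^2n)$ and $\ell=O(\Lambda)$ such that the following hold with probability $1-O(1/n)$.*

1. *At all times, each cell contains at most $\Lambda$ active vertices.*
2. *For every settled $z$, the set $N^-[z]$ contains a seed.*
3. *The priorities are distinct, and no path on $\ell$ vertices in $G[L]$ has monotone priorities.*

*Proof.* The $j$-th vertex to arrive in a cell has $d\ge j$. A cell therefore contains at most $3K\ln n\,(1+\ln n)$ seeds in expectation. It contains at most one sink of each type. Item 1 follows from a Chernoff bound and a union bound.

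For a settled $z$, the probability that $N^-[z]$ contains no seed is at most $e^{-3\ln n}$. This gives Item 2.

Two priorities coincide with probability at most $n^{-2}$. By Item 1, $G[L]$ has maximum degree $O(\Lambda)$, and $L$ does not depend on the priorities. The expected number of paths on $\ell$ vertices with decreasing priorities is thus at most $n\cdot O(\Lambda)^\ell/\ell!$. This is at most $1/n$ for a suitable $\ell=O(\Lambda)$. ∎

We assume these events for the rest of the section. The next lemma is where the line differs from the plane.

**Lemma 3.** *Every vertex is within graph distance $1+\log_Kn$ of $L$. If $G$ is a unit interval graph and $K=3$, then the position of every vertex is within distance $5/2$ of the position of a vertex of $L$.*

*Proof.* Starting from any vertex, we can apply (1) at most $\log_Kn$ times before reaching a settled vertex. That vertex is a seed or is adjacent to one. This proves the first claim.

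For the second claim, write $x(\cdot)$ for positions, and assume that the given vertex is at position $0$. Let $I=[-3/2,3/2]$. If $I$ contains a settled vertex, then there is a seed in $[-5/2,5/2]$ and we are done. Suppose that it contains none.

Let $u$ maximise $d(u)$ among the vertices in $I$. By (1), $u$ has an earlier neighbour $u'$ with $d(u')>3d(u)$. Then $u'$ lies outside $I$. By symmetry, assume that $x(u')>3/2$, so that $x(u)>1/2$.

The set $U=N^-[u']\setminus N^-[u]$ has more than $2d(u)$ vertices. They all arrived before $u$, so none of them is adjacent to $u$. They are within distance $1$ of $u'$, so they lie in $(x(u)+1,\,x(u)+2]$.

Starting from $u$, repeatedly move to a later neighbour of the same type, until a vertex that is a sink at the end of the stream is reached. Every vertex $z$ on this path satisfies $d(u)/2<d(z)<2d(u)$. The path avoids two intervals:

- If $x(z)\in(x(u)+1,\,x(u)+2]$, then $U\subseteq N^-[z]$. This gives $d(z)>2d(u)$, a contradiction.
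- If $x(z)\in[-1/2,1/2]$, then $z$ is unsettled. By (1), it has a neighbour $z'$ with $d(z')>3d(z)>d(u)$. This neighbour lies in $I$, contradicting the choice of $u$.

A step of length at most $1$ cannot jump over either interval. The path therefore ends at a sink in $(1/2,\,x(u)+1]\subseteq[-5/2,5/2]$. ∎

### 3.2 Bounding the Approximation Factor

**Lemma 4.** *The set $B$ is independent, and $\alpha(G)=O((\log n/\log K)^2)\cdot|B|$. If $G$ is a unit interval graph and $K=3$, then $\alpha(G)\le9|B|$.*

*Proof.* The second sweep makes $B$ independent. Every vertex of $L\setminus A$ has a neighbour in $A$, and every vertex of $A\setminus B$ has a neighbour in $B$. By Lemma 3, every vertex is within graph distance $3+\log_Kn$ of $B$. Counting cells gives the first bound.

On the line, every position is within distance $9/2$ of the position of a vertex of $B$. A closed interval of length $9$ contains at most $9$ points with pairwise distances greater than $1$. ∎

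### 3.3 Locality of the Sweeps

**Lemma 5.** *Let $v\in L$. Suppose that $L'\subseteq L$ contains every vertex reachable from $v$ by a forward path in $G[L]$ with at most $2\ell$ edges. Then $v$ survives both sweeps on $G[L']$ if and only if $v\in B$.*

*Proof.* Let $U_1$ consist of the vertices reachable from $v$ by a forward path in $G[L]$ with increasing priorities. Let $U_2$ consist of those reachable from $U_1$ by a forward path in $G[L]$ with decreasing priorities. By Lemma 2, $v\in U_1\subseteq U_2\subseteq L'$.

Membership in $A$ depends only on the later neighbours of smaller priority, and $U_2$ is closed under passing to such neighbours. By induction from the last arrival, the first sweeps on $G[L]$ and on $G[L']$ agree on $U_2$.

A vertex of $A$ has no later neighbour of smaller priority in $A$. Its membership in $B$ thus depends only on its later neighbours of larger priority. Since $U_1$ is closed under passing to these, the second sweeps agree on $U_1$. ∎

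### 3.4 Completing the Analysis

*Proof of Theorems 1 and 2.* Until it aborts, an instance stores exactly the vertices that are reachable from a marked active vertex by a forward path of active vertices with at most $2\ell$ edges. This follows by induction on time. Indeed, any such path, after removing the newest vertex if it occurs, is empty or was already such a path in the previous step. By Lemma 5, an instance that has not aborted counts exactly the marked vertices of $B$.

Let $s=\lceil9\epsilon^{-2}\ln n\rceil$. Let $i^*$ be the largest $i\ge 0$ with $2^{-i}|B|\ge s$, or $0$ if there is none. The marks are independent of $B$. With high probability, for every $i\le i^*$, the number of vertices of $B$ marked by instance $i$ is therefore $(1\pm\epsilon)2^{-i}|B|$. For $i=0$ the count is exact.

It remains to choose $Q$ so that instance $i^*$ does not abort. By Lemmas 2 and 4, the number of active vertices is always
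$$O(\Lambda\,\alpha(G))=O(\Lambda|B|\log^2n).$$
We have $2^{-i^*}|B|<2s$. By a Chernoff bound and a union bound over time, instance $i^*$ never has more than $O(s\Lambda\log^2n)$ marked active vertices, with high probability. Each of them accounts for $O(\ell^2\Lambda)$ stored vertices. A suitable $Q=O(s\ell^2\Lambda^2\log^2n)$ thus suffices.

The output then lies between $\frac{1-\epsilon}{1+\epsilon}|B|$ and $|B|$, and the space is $(K\epsilon^{-1}\log n)^{O(1)}$ bits. Lemma 4 gives Theorem 1 with $K=3$, after rescaling $\epsilon$. It gives Theorem 2 with $\epsilon=1/2$. ∎

## 4 The Lower Bound

We now prove Theorem 3. Let $r=\lfloor28c\rfloor+1$. Suppose that there is an algorithm with
$$S=\big\lfloor\kappa\,r^{-1}\sqrt{m/\log m}\big\rfloor$$
bits of memory, where $\kappa>0$ is a small absolute constant. The constant $C$ is chosen large in terms of $\kappa$. We allow the algorithm free random bits, and unlimited workspace while it processes a vertex.

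### 4.1 The Hard Instances

**Schedules.** A *schedule* with parameter $W$ is a sequence of *slots*, organised as follows.

- A *round* consists of $m$ slots, which receive the *names* $1,\dots,m$ in uniformly random order.
- An *epoch* of level $0$ consists of $W$ rounds. An epoch of level $i\ge1$ consists of $m+1$ consecutive epochs of level $i-1$.
- The schedule consists of one epoch of level $0$, followed by $m$ epochs of level $r$, called *phases*.

In each phase we choose a uniformly random name $q$ and nested epochs $E_0\subset E_1\subset\dots\subset E_r$. Here $E_r$ is the phase itself, and $E_{i-1}$ is uniform among the first $m$ sub-epochs of $E_i$. All these choices are independent.

Every slot has a *track* in $[2m]$ and a *part* in $\{0,\dots,r\}$. Initially, the slots of name $a$ are on track $a$ and in part $0$. At the start of the epoch $E_0$ of phase $\phi$, the chosen name $q$ *moves* to track $m+\phi$. It stays there until it moves again. A slot on track $m+\phi$ is in part $i$ if $i$ is least such that the slot lies in the epoch $E_i$ of phase $\phi$. It is in part $r$ if it comes after the phase.

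Part $0$ of every track has at least $W$ slots. So does every part of every track $\lambda>m$, because $E_{i-1}$ is never the last sub-epoch of $E_i$.

A schedule defines two graphs on its slots:

- In the *short graph*, two slots are adjacent if they are on the same track.
- In the *long graph*, two slots are adjacent if they are on the same track and their parts differ by at most $1$.

A slot on track $\lambda$ in part $i$ has *region* $(\lambda,i)$ in the long case and region $(\lambda,0)$ in the short case.

**Rows.** An instance has rows $0,\dots,r$. Each row $j\ge1$ has an independent schedule with parameter $W_j$ and $N_j$ slots, where
$$W_r=1,\qquad N_j=mW_j\big(1+m(m+1)^r\big),\qquad W_{j-1}=m^2N_j.$$
In the *long instance* all these rows use the long case. In the *short instance* they all use the short case.

Row $0$ is the same in both instances. For every region $(\lambda,i)\in[2m]\times\{0,\dots,r\}$, it has $W_0$ slots, with distinct *positions* in the interval
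$$\big[\,2r\lambda+2i/3,\ \ 2r\lambda+2i/3+1/6\,\big].$$
Let $T$ be the number of slots in row $0$. Every row has at most $T$ slots, and $T=m^{O(r^2)}$.

Each row $j\ge1$ chooses a uniformly random $w_j\in\{0,\dots,m^2-1\}$. The *parent* of its $t$-th slot is the $(w_jN_j+t)$-th among the slots of row $j-1$ that have the same region as it. The parent exists because $W_{j-1}=m^2N_j$. A slot inherits the position of its parent. The positions within a row are thus distinct.

**Vertices.** Set
$$g_r=m,\qquad g_{j-1}=(Tm)^7g_j^2,\qquad p_j=g_j/n.$$
Every slot of row $j$ receives an independent $p_j$-random set, called its *group*. The vertices in the group of a slot with position $x$ are placed at the point $(x,j)$. The vertices that belong to no group are placed at one far-away point, and they arrive first. The groups then arrive row by row and slot by slot. Each group, and each adjacency list, is presented in increasing order.

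We will also use the parameters
$$\eta=1/(Tm^2),\qquad P=S+\lceil\log(1/\eta)\rceil.$$
We have $\log(1/\eta)=O(r^2\log m)$ and $g_0=m^{O(r^22^r)}$. For large $C$, it follows that
$$S\ge1,\qquad P\le2\kappa\,r^{-1}\sqrt{m/\log m}\le\sqrt m,\qquad n\ge(mTg_0)^2.\tag{2}$$

**Lemma 6.** *With probability at least $0.99$, all groups are non-empty and pairwise disjoint. In that case, the following hold.*

1. *The instance is both a unit disk graph and a unit square graph on $[n]$, and $\alpha(G)=O(r^2m)$.*
2. *Consider a slot of row $j\ge1$. The earlier neighbours of its vertices, outside its own group, are the group of its parent and the groups of its earlier neighbours in the long or short graph of row $j$.*
3. *In the long instance $\alpha(G)\ge mr^2/4$, and in the short instance $\alpha(G)\le7mr$.*

*Proof.* Some group is empty with probability at most $(r+1)Te^{-m}$. Some two groups meet with probability at most $(r+1)^2T^2g_0^2/n$. Both probabilities are small by (2) and the choice of $m$.

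The points $(x,j)$ and $(x',j')$ are at Euclidean distance at most $1$ exactly when $j=j'$ and $|x-x'|\le1$, or $|j-j'|=1$ and $x=x'$. The same is true for the $\ell_1$ distance, which the map $(x,j)\mapsto(x+j,x-j)$ turns into the $\ell_\infty$ distance. Two positions are within distance $1$ exactly when their regions have the same track and second coordinates differing by at most $1$. Each region of each row is a clique. This proves Items 1 and 2.

In the long instance, pick one vertex from every even part of every track $\lambda>m$ in every odd row. These vertices are independent, and there are at least $mr^2/4$ of them. The short instance is covered by $1+2m(r+1)+2mr\le7mr$ cliques. ∎

Since $r>28c$, the algorithm distinguishes the two instances with advantage at least $1/3-0.02>1/4$. We fix its random bits so that this remains true.

The memory state after row $0$ is now a function of the groups of all rows. In each later row, let $Z_t$ be the group of slot $t$. The state evolves as
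$$M_t=f_t\Big(M_{t-1},\ Z_t,\ Y_t\cup\bigcup_{s<t,\ st\in H}Z_s\Big),\tag{3}$$
where $H$ is the long or short graph of the row and $Y_t$ is the group of the parent of $t$. We extend all these functions arbitrarily to inputs that do not come from a valid instance. The process is then defined for every outcome of the groups.

### 4.2 Replacing Parents by Noise

In the *ideal process*, every set $Y_t$ in row $j$ is replaced by a fresh, independent $p_{j-1}$-random set, which we call *noise*.

**Lemma 7.** *For either instance, the final states of the real and the ideal process are at distance at most $r\sqrt S/m$.*

*Proof.* We make rows $1,\dots,r$ ideal one at a time. Consider the step for row $j$. Condition on all schedules, on all $w_{j'}$ with $j'\ne j$, and on the groups of rows $j,\dots,r$. Let $M$ be the state after row $j-1$, and let $\mathcal C_w$ be the sequence of parent groups that row $j$ uses if $w_j=w$.

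The $m^2$ sequences $\mathcal C_w$ come from disjoint sets of slots. They are therefore independent, and each is distributed as the noise for row $j$. It follows that $\sum_wI(M;\mathcal C_w)\le S$, where $I$ denotes mutual information.

The index $w_j$ is independent of $M$ and of these sequences. By Pinsker's inequality and concavity, $(M,\mathcal C_{w_j})$ is within distance $\sqrt S/m$ of $M$ paired with fresh noise. Given the conditioning, the rest of the process is a function of this pair. ∎

### 4.3 What the Memory Retains

Fix a row $j\ge1$ of the ideal process. Write
$$N=N_j,\qquad p=p_j,\qquad \pi=p_{j-1},\qquad \mathbf Z=(Z_1,\dots,Z_N).$$
Set $k=6Tg_j$ and $\theta=2Tp/\pi$. Then
$$k\theta=\frac{12}{T^5m^7}\le\frac{\eta^3}{32P}.\tag{4}$$
We first show that a well-spread set is invisible in the noise.

**Lemma 8.** *Let $Y$ be $\pi$-random. Let $x$ be an independent random subset of $[n]$ such that $|x|\le k$ and $\Pr[I\subseteq x]\le(\theta\pi)^{|I|}$ for all $I$. For every function $f$ with at most $2^S$ values,*
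$$\mathbb E_x\ \mathrm{TV}\big(f(Y\cup x),\,f(Y)\big)\le3\eta,$$
*where the distance is taken for fixed $x$.*

*Proof.* Call a fibre $\mathcal F$ of $f$ *large* if $\Pr[Y\in\mathcal F]\ge\eta2^{-S}$. Call $x$ *bad* for $\mathcal F$ if
$$\Pr_Y[Y\cup x\in\mathcal F]<(1-\eta)\Pr[Y\in\mathcal F].$$
We claim that, for each large fibre, $x$ is bad with probability at most $\eta$.

Suppose not, and let $\nu$ be the distribution of $x$ conditioned on being bad. Then $\Pr_{x\sim\nu}[I\subseteq x]\le(\theta\pi/\eta)^{|I|}$ for all $I$. For $x\sim\nu$, the density of $Y\cup x$ with respect to $Y$ is
$$\rho(y)=\sum_x\nu(x)\,\pi^{-|x|}\,\mathbf 1[x\subseteq y].$$
It has mean $1$. With $x,x'$ drawn independently from $\nu$, its parameter in Lemma 1 satisfies
$$
\begin{aligned}
\Delta&=\mathbb E\Big[\pi^{-|x\cap x'|}\,\mathbf 1[x\cap x'\ne\emptyset]\Big]
\le\mathbb E_x\sum_{\emptyset\ne I\subseteq x}\pi^{-|I|}\Pr[I\subseteq x']\\
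&\le(1+\theta/\eta)^k-1\le\frac{2k\theta}{\eta}\le\frac{\eta^2}{16P},
\end{aligned}
$$
by (4). Lemma 1 now gives
$$\Pr[\rho(Y)\le1-\eta/2]\le e^{-2P}\le\frac\eta2\cdot\eta2^{-S}\le\frac\eta2\Pr[Y\in\mathcal F].$$
For $x\sim\nu$, it follows that $\Pr[Y\cup x\in\mathcal F]\ge(1-\eta/2)^2\Pr[Y\in\mathcal F]$. This contradicts the definition of $\nu$ and proves the claim.

For fixed $x$, the distance equals
$$\sum_{\mathcal F}\max\big\{0,\ \Pr[Y\in\mathcal F]-\Pr[Y\cup x\in\mathcal F]\big\}.$$
Fibres that are not large contribute at most $\eta$. Large fibres for which $x$ is not bad contribute at most $\eta$. By the claim, the remaining fibres contribute at most $\eta$ in expectation. ∎

From now on, we consider process (3) for arbitrary graphs on $[N]$. Two such graphs *agree on $F$ after $\tau$*, where $F\subseteq[\tau]$, if they have the same edges inside $(\tau,N]$ and the same edges between $F$ and $(\tau,N]$. Let $\xi=8T\eta=8/m^2$.

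**Lemma 9.** *Let $(M_\tau,\mathbf Z)$ have any joint distribution that is independent of the later noise. Suppose that every value of $\mathbf Z$ is at most $2^\sigma$ times as likely as it is for independent $p$-random groups, where $\sigma+\log(1/\eta)\le m$. Then there is a function $F=F(M_\tau,\mathbf Z)\subseteq[\tau]$, determined by this distribution, with $|F|\le P+\sigma$ and the following property.*

*Let $H$ and $H'$ be graphs on $[N]$, which may depend on $F$. Let $\delta$ be the distance between the distributions of $(M_{\tau+1},\dots,M_N)$ under $H$ and under $H'$, given $(M_\tau,\mathbf Z)$. Then*
$$\mathbb E\big[\delta\cdot\mathbf 1[H\text{ and }H'\text{ agree on }F\text{ after }\tau]\big]\le\xi.$$

*Proof.* Represent the first $\tau$ groups by the set $o=\{(s,v):s\le\tau,\ v\in Z_s\}$, and let $z$ denote the remaining groups. Write $\Pr_0$ for probabilities under independent $p$-random groups. For each state $\mu$ and each $z$, define the measure
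$$\nu(o)=\Pr[M_\tau=\mu,\ o,\ z]\,/\,{\Pr}_0[z].$$
By assumption, $\nu(o)\le2^\sigma\Pr_0[o]$.

*The partition.* Start with the family $\mathcal R$ of all $o$ with $|o|\le k$. While $\nu(\mathcal R)\ge\eta2^{-S}$, choose an inclusion-maximal set $J$ of pairs such that
$$\nu(\{o\in\mathcal R:J\subseteq o\})\ge(2p)^{|J|}\,\nu(\mathcal R),$$
and remove the *class* $\{o\in\mathcal R:J\subseteq o\}$ from $\mathcal R$. Such a set exists because $J=\emptyset$ qualifies. We break ties in a fixed way.

The left-hand side is at most $2^\sigma p^{|J|}$, so $|J|\le S+\sigma+\log(1/\eta)\le P+\sigma$. By maximality, every set $J'$ of pairs disjoint from $J$ satisfies
$$\Pr[J'\subseteq o\mid\mu,\ z,\ \text{the class}]\le(2p)^{|J'|}.\tag{5}$$

On a class, let $F$ be the set of slots that occur in $J$. Outside all classes, let $F=\emptyset$. The outcomes left in $\mathcal R$ have total probability at most $\eta$, summed over $\mu$ and $z$. Those with $|o|>k$ have probability at most $2^{\sigma-k}\le\eta$, by a Chernoff bound and $k\ge m$.

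*The comparison.* Condition on $\mu$, $z$ and a class on which $H$ and $H'$ agree on $F$ after $\tau$. Define a *reference process* by replacing each $Z_s$ with $s\le\tau$ in (3) by $\{v:(s,v)\in J\}$. This process is the same for $H$ and $H'$, and it is independent of $o$.

At a step $t>\tau$, the true list under $H$ is the union of the reference list and
$$x_t=\{v:\ (s,v)\in o\setminus J\text{ for some }s\text{ with }st\in H\}.$$
We have $|x_t|\le k$. By (5) and a union bound over the slots that supply the elements of $I$,
$$\Pr[I\subseteq x_t]\le(2pT)^{|I|}=(\theta\pi)^{|I|}.$$
Lemma 8 therefore applies to step $t$, for every value of the reference state $M_{t-1}$.

Coupling the two processes step by step shows that, on average over $o$, the process under $H$ is within distance $3T\eta$ of the reference process. The same holds for $H'$. The expectation in the lemma is thus at most $6T\eta+2\eta\le\xi$. ∎

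### 4.4 Long and Short Rows Are Indistinguishable

**Lemma 10.** *Let the state $M_0$ at the start of the row be arbitrarily correlated with $\mathbf Z$, with $(M_0,\mathbf Z)$ independent of the schedule and the noise. Then the distributions of $M_N$ under the long graph and under the short graph are at distance $O(rP^2\log m/m)$.*

*Proof.* For a phase $\phi$ and $0\le i\le r-2$, the *cut* $(\phi,i)$ deletes all edges between the slots of track $m+\phi$ in $E_i$ and the slots after $E_{i+1}$. It separates parts $0,\dots,i$ of this track from parts $i+2,\dots,r$. Together, the cuts turn the short graph into the long graph.

We apply the cuts phase by phase, and within a phase in decreasing order of $i$. There are fewer than $mr$ cuts. It suffices to show that each changes the distribution of $M_N$ by $O(P^2\log m/m^2)$.

Let $H$ and $H'$ be the graphs before and after the cut $(\phi,i)$. Let $q$ be the name that moves in phase $\phi$. Let $b$ be the last slot before $E_0$, and let $\tau$ be the last slot of $E_{i+1}$. Let $X$ be the set of slots of track $m+\phi$ in $E_i$. Our ordering of the cuts ensures the following.

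- The graphs $H$ and $H'$ differ only in edges between $X$ and $(\tau,N]$.
- Two slots in $(b,\tau]$ are adjacent if and only if they have the same name.
- A slot of name $q$ in $(b,\tau]$ has no neighbour in $[b]$.
- For any other slot in $(b,\tau]$, its neighbours in $[b]$ share its name. They are determined by that name and the schedule up to $b$.

Apply Lemma 9 at time $b$, with $\sigma=0$, to the distribution of $(M_b,\mathbf Z)$ given the schedule. Let $F$ be the resulting set, and let $R$ be the set of names of its slots. The distribution depends on neither $q$ nor the rounds after $b$. Hence
$$|R|\le P\qquad\text{and}\qquad\Pr[q\in R]\le P/m.$$

Let $D$ be the distance between the distributions of $M_N$ under $H$ and under $H'$, given the schedule and $(M_b,\mathbf Z)$. The distance that we wish to bound is at most $\mathbb ED$. We split this expectation into two cases.

**Case 1: $q\notin R$.** Let $\delta$ be the distance defined like $D$, but given $(M_\tau,\mathbf Z)$. Since $H$ and $H'$ coincide on $[\tau]$, the value $D$ is at most the conditional expectation of $\delta$ under $H$.

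Obtain $H^\circ$ from $H$ by joining the slots of name $q$ in $(b,\tau]$ to the neighbours in $[b]$ that they would have if $q$ had not moved. If $q\notin R$, then $H$ and $H^\circ$ agree on $F$ after $b$. Lemma 9 gives
$$\mathbb E\big[D\cdot\mathbf 1[q\notin R]\big]\le\mathbb E^\circ[\delta]+\xi,$$
where $\mathbb E^\circ$ means that $M_\tau$ is generated under $H^\circ$.

Now apply Lemma 9 at time $\tau$, with $\sigma=0$, to the distribution of $(M_\tau,\mathbf Z)$ under $H^\circ$. This gives a set $F^\circ$ of at most $P$ slots. The graphs $H$ and $H'$ agree on $F^\circ$ after $\tau$ unless $F^\circ$ meets $X$. So
$$\mathbb E^\circ[\delta]\le\Pr[F^\circ\cap X\ne\emptyset]+\xi.$$

On $[\tau]$, the graph $H^\circ$ is the one that would arise if no name moved in phase $\phi$. Given $E_{i+1}$, the rounds and the earlier phases, $F^\circ$ is therefore independent of $q$ and $E_i$. A fixed slot has name $q$ and lies in $E_i$ with probability at most $1/m^2$. Case 1 thus contributes at most $P/m^2+2\xi$.

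**Case 2: $q\in R$.** Obtain $\tilde H$ and $\tilde H'$ from $H$ and $H'$ by deleting every edge between $[b]$ and $(b,N]$ whose endpoint in $[b]$ has a name outside $R$. Each new graph agrees with its original on $F$ after $b$. By Lemma 9, replacing $H,H'$ by $\tilde H,\tilde H'$ changes the contribution of this case by at most $2\xi$.

Fix the epochs of phase $\phi$ and the schedule up to $b$. The set $R$ has at most $(m+1)^P$ possible values. We discard the values of probability less than $\eta(m+1)^{-P}$, at a total cost of at most $\eta$. Condition on one of the other values, and on a name $q\in R$. The conditional distribution of $\mathbf Z$ satisfies the hypothesis of Lemma 9 with
$$\sigma=P\log(m+1)+\log(1/\eta).$$
Here $\sigma+\log(1/\eta)\le m$ holds by (2). Applying the lemma at time $\tau$, with $M_\tau$ generated under $\tilde H$, gives a set $\tilde F$ of $O(P\log m)$ slots. Under this conditioning, the expected distance between the processes under $\tilde H$ and $\tilde H'$ is at most $\Pr[\tilde F\cap X\ne\emptyset]+\xi$.

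Call $q$ and the names outside $R$ *anonymous*. There are at least $m-P$ anonymous names. In $\tilde H$, their slots in $(b,\tau]$ have no neighbours in $[b]$. Reveal the following about the rounds in $(b,\tau]$:

- which slots carry each name of $R\setminus\{q\}$;
- the partition of the other slots into classes of equal name, but not the names of these classes.

This determines $\tilde H$ on $[\tau]$. It hence determines the distribution of $(M_\tau,\mathbf Z)$ and the function $\tilde F$.

Every round is a uniformly random permutation, so the class of $q$ is still uniform among the anonymous classes, independently of $\tilde F$. This class contains $X$. Therefore
$$\Pr[\tilde F\cap X\ne\emptyset]=O\Big(\frac{P\log m}{m-P}\Big)=O\Big(\frac{P\log m}{m}\Big).$$
Since $\Pr[q\in R]\le P/m$, Case 2 contributes at most $O(P^2\log m/m^2)+3\xi+\eta$.

Both $\xi$ and $\eta$ are $O(1/m^2)$, so adding the two cases proves the lemma. ∎

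### 4.5 Completing the Proof

*Proof of Theorem 3.* In the ideal process, change the rows from short to long one at a time. When changing row $j$, condition on the groups of all later rows. Lemma 10 applies to row $j$. The remainder of the process depends on this row only through the state at its end. The two ideal processes therefore end in states at distance $O(r^2P^2\log m/m)$, which is $O(\kappa^2)$ by (2).

By Lemma 7, the final states on the real long and short instances are at distance at most
$$O(\kappa^2)+2r\sqrt S/m.$$
This is less than $1/4$ for small $\kappa$ and large $C$, contradicting the advantage established after Lemma 6.

The algorithm thus needs more than $S=\Omega(c^{-1}\sqrt{m/\log m})$ bits. By Lemma 6, the instances are both unit disk graphs and unit square graphs, and they satisfy $\alpha(G)=O(c^2m)$. ∎

## 5 Conclusion

In explicit vertex streams, a constant-factor estimate of $\alpha(G)$ is possible in polylogarithmic space on unit interval graphs. On unit disk graphs and unit square graphs, it is possible in every polynomial amount of space and impossible in subpolynomial space. Three questions remain.

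1. What is the best constant for unit interval graphs in polylogarithmic space? It lies between $5/3$ and $9$.
2. For constant $c$, Theorem 3 gives a bound of $\Omega(\sqrt{\alpha(G)/\log\alpha(G)})$ bits. We have not shown that $\Omega(\alpha(G))$ bits are needed in the plane. Is this the case?
3. Our lower bound uses that the vertices of $[n]$ arrive in adversarial order. Does it still hold if each vertex is named by its arrival time?
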